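\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}

\title{The sharp exponent for products of differences\\ over arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that, for every prime power $q$, every set $A\subseteq\F_q$ with $|A|\ge Cq^{3/5}$ satisfies $|(A-A)(A-A)|>q/2$. We also show that the exponent $3/5$ is best possible. The previous exponents were $2/3-1/13542$, due to Murphy and Petridis, and $2/3-1/1689$, due to Yao Zhi. The main tool is a new incidence theorem for Cartesian products, with no restriction on the size of the characteristic: all but $O(|A|^5/s^4)$ of the $s$-rich lines of $A\times A$ are accounted for by a small family of affine subspaces over subfields.
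\end{abstract}

\section{Introduction}

For $A\subseteq\F_q$ let $(A-A)(A-A)=\{(a-b)(c-d):a,b,c,d\in A\}$. How large must $A$ be to guarantee that this set contains more than half of the field?

\subsection*{Previous results}

Hart, Iosevich and Solymosi \cite{HIS} showed that $(A-A)(A-A)=\F_q$ when $|A|>Cq^{3/4}$. Bennett, Hart, Iosevich, Pakianathan and Rudnev \cite{BHIPR} obtained a positive proportion of the field when $|A|>Cq^{2/3}$. Murphy and Petridis \cite[Theorem A]{MP} were the first to go below $2/3$ in arbitrary finite fields. They proved that $|(A-A)(A-A)|>q/2$ when
\[
|A|>Cq^{2/3-1/13542}(\log q)^{O(1)}.
\]
The best previous result known to us is that of Yao Zhi \cite{Zhi}, who reached the same conclusion when $|A|\ge Cq^{2/3-1/1689}$.

More is known in prime fields. Petridis \cite{Pet} obtained the exponent $5/8$, and Murphy, Petridis, Roche-Newton, Rudnev and Shkredov \cite{MPRRS} obtained $3/5$. Recently Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX} proved a Szemer\'edi--Trotter theorem over $\F_p$. Miao and Xie deduced that $|(A-A)(A-A)|\gg\min\{p,|A|^2/\log|A|\}$ for $A\subseteq\F_p$. Lewko's bound for $m$ points and $n$ lines holds in every field, but it contains the term $mn/p$, where $p$ is the characteristic. It therefore gives no information when $p$ is small.

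\subsection*{New results}

We determine the optimal exponent in the theorem of Murphy and Petridis. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:main}
\textup{(a)} There is an absolute constant $C$ such that, for every prime power $q$ and every $A\subseteq\F_q$ with $|A|\ge Cq^{3/5}$,
\[
|(A-A)(A-A)|>q/2 .
\]
\textup{(b)} For every prime power $r\ge7$ and $q=r^5$, there is a set $A\subseteq\F_q$ with $|A|=q^{3/5}$ and
\[
|(A-A)(A-A)|=\frac{5r^5+3r^4+11r^3-3r^2-4r}{12}<\frac q2 .
\]
\end{theorem}

Thus, as a statement about all finite fields, (a) is sharp up to the value of $C$.

If $q$ is a cube, a \emph{plane} is a translate of a two-dimensional $\F_{q^{1/3}}$-subspace of $\F_q$. A plane $A$ has $|(A-A)(A-A)|=(\frac12+o(1))q$ (see \cite{MP} or Lemma~\ref{lem:plane}), so the proportion $1/2$ in (a) is also optimal. Our second result shows that, above $q^{3/5}$, planes are the only obstruction to covering almost all of the field. This remains true with two of the four variables pinned.

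\begin{theorem}\label{thm:pinned}
Let $A\subseteq\F_q$ with $N=|A|\ge q^{3/5}$. If $q$ is a cube, let $\theta$ be the maximum of $|A\cap S|/N$ over all planes $S$. Otherwise let $\theta=0$. Then
\[
\frac1{N^2}\sum_{a,b\in A}|(A-a)(A-b)|\ge(1-O(\delta))\,q,
\qquad\text{where}\quad
\delta=\frac{q^{6/5}}{N^2}+\theta^4+q^{-1/10}.
\]
\end{theorem}

Theorems~\ref{thm:main}(a) and~\ref{thm:pinned} rest on an incidence theorem. Let $\K$ be a field of characteristic $p>0$. Throughout, a \emph{line} is a map $\ell(x)=\lambda x+c$ with $\lambda\in\K^*$ and $c\in\K$, identified with its graph. Horizontal and vertical lines are thus excluded. For a finite set $A\subseteq\K$ put
\[
X_\ell=\{x\in A:\ell(x)\in A\},\qquad i(\ell)=|X_\ell|,
\]
and call $\ell$ \emph{$s$-rich} if $i(\ell)\ge s$. A \emph{flat} is a coset of a finite nonzero additive subgroup of $\K$.

\begin{theorem}\label{thm:inc}
Let $A\subseteq\K$ have $N$ elements, and let $s$ be an integer with $8\le s\le N$. There is a family $\cS$ of flats, possibly empty, with the following properties.
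\begin{enumerate}
\item[\textup{(i)}] $|\cS|\le 8N/s$ and $\sum_{S\in\cS}|A\cap S|\le2N$. Every $S\in\cS$ satisfies $s/4\le|S|\le4N^2/s$.
\item[\textup{(ii)}] For all but at most $1320N^5/s^4$ of the $s$-rich lines $\ell$, there is $S_\ell\in\cS$ such that $\ell(S_\ell)\in\cS$ and $|X_\ell\cap S_\ell|\ge s/4$.
\end{enumerate}
\end{theorem}

If $4N^2/s<p$, then $\cS$ is empty, and we recover the bound $O(N^5/s^4)$ of Stevens and de Zeeuw \cite{SdZ}. In that range \cite{Lew,MX} do better. The point of Theorem~\ref{thm:inc} is that it assumes nothing about $p$. Section~\ref{sec:sp} gives a short application to the sum-product problem.

\subsection*{Method and credit}

The proof of Theorem~\ref{thm:inc} starts from the polynomial method of \cite{Lew,MX}, which uses an auxiliary polynomial in $x$, $y$ and a slope variable $z$. Our interpolation step and Lemma~\ref{lem:bezout} follow Miao and Xie. Their argument differentiates along the lines. It needs the degree to be smaller than $p$, since otherwise the derivative can vanish through inseparability.

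What is new here is the treatment of the inseparable factors. We differentiate them in the slope variable instead. This shows that many points of a typical rich line satisfy an equation $U(x^Q)=xW(x^Q)$, where $Q$ is a large power of $p$ and $U,W$ have small degree. The solution sets of such equations are almost disjoint, so few of them can be popular in $A$. The rich lines map these sets to one another, and a set with many affine symmetries must be a flat.

The passage from rich lines to pinned products through collinear triples follows the prime-field argument of \cite{MPRRS}. Here the subfields of index $2$, $3$ and $4$ need additional arguments. Sets with many elements in one plane are handled as in \cite{MP}. The only substantial results we quote are B\'ezout's theorem and Weil's bound for Kloosterman sums.

\section{Preliminary lemmas}

For $g\in\Kb[x,y,z]$, let $d_g$ be its total degree in $x,y$ and let $b_g$ be its degree in $z$. For a line $\ell(x)=\lambda x+c$ put
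\[
g|_\ell=g(x,\lambda x+c,\lambda)\in\Kb[x].
\]
We say that $g$ \emph{contains} $\ell$ if $g|_\ell$ is the zero polynomial.

\begin{lemma}\label{lem:bezout}
Let $g,u\in\Kb[x,y,z]$, where $g$ is irreducible and does not divide $u$. At most $d_gb_u+d_ub_g$ lines are contained in both $g$ and $u$.
\end{lemma}

\begin{proof}
Let $\mathbb L=\Kb(x)$. By Gauss's lemma, $g$ and $u$ are coprime in $\mathbb L[y,z]$. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, coprime polynomials of bidegrees $(d,b)$ and $(d',b')$ have at most $db'+d'b$ common zeros. A line contained in $g$ and $u$ gives the common zero $(\lambda x+c,\lambda)\in\mathbb L^2$, and distinct lines give distinct zeros.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $|A|=N$ and $t>0$. Let $\mathcal F$ be a family of sets, each containing at least $t$ elements of $A$, such that any two distinct members have at most $t^2/(2N)$ common elements. Then $\sum_{Z\in\mathcal F}|A\cap Z|\le2N$, and so $|\mathcal F|\le2N/t$.
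\end{lemma}

\begin{proof}
It suffices to treat a finite family, say of $J$ sets. Let $\Sigma$ be the sum, so that $Jt\le\Sigma$. By Cauchy--Schwarz,
\[
\Sigma^2\le N\sum_{Z,Z'\in\mathcal F}|A\cap Z\cap Z'|\le N\Sigma+\tfrac12J^2t^2\le N\Sigma+\tfrac12\Sigma^2 .\qedhere
\]
\end{proof}

For a finite additive subgroup $V\subseteq\K$, the set $\{\lambda\in\K:\lambda V\subseteq V\}$ is a subfield. Indeed, it is a subring, and its nonzero elements satisfy $\lambda V=V$. For a flat $S=u+V$ we denote this subfield by $F(S)$. Since $V$ is a nonzero $F(S)$-vector space, $F(S)$ is finite and $|S|$ is a positive power of $|F(S)|$.

\begin{lemma}\label{lem:flat}
Let $S,S'$ be flats. The slopes of the lines mapping $S$ onto $S'$ lie in one coset of $F(S)^*$. Two distinct such lines cannot agree at any $x\notin S$.
\end{lemma}

\begin{proof}
Write $S=u+V$. The lines preserving $S$ are the maps
\begin{equation}\label{eq:stab}
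x\mapsto u+\lambda(x-u)+v\qquad(\lambda\in F(S)^*,\ v\in V).
\end{equation}
If such a map is not the identity and has a fixed point, then $\lambda\neq1$, and the fixed point is $u+v/(1-\lambda)\in S$. Apply this to $\ell_2^{-1}\circ\ell_1$, where $\ell_1$ and $\ell_2$ map $S$ onto $S'$.
\end{proof}

\begin{lemma}\label{lem:group}
Let $Z,Z'\subseteq\K$ be finite, with $|Z|\ge2$. If more than $|Z|$ lines map $Z$ onto $Z'$, then $Z$ is a flat.
\end{lemma}

\begin{proof}
The group $\Gamma$ of lines preserving $Z$ has more than $|Z|$ elements. Hence every point of $Z$ has a nontrivial stabiliser in $\Gamma$. Let $V=\{v\in\K:Z+v=Z\}$, a finite additive group, and let $F$ be the field $\{\lambda:\lambda V\subseteq V\}$. Conjugating translations by elements of $\Gamma$ shows that every element of $\Gamma$ has its slope in $F$.

Let $x_1,x_2\in Z$. Choose $\gamma_j\in\Gamma$ of the form $\gamma_j(x)=x_j+\lambda_j(x-x_j)$ with $\lambda_j\ne1$. Then
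\[
\gamma_1(\gamma_2(x))-\gamma_2(\gamma_1(x))=(1-\lambda_1)(1-\lambda_2)(x_1-x_2)\qquad\text{for all }x.
\]
Both compositions preserve $Z$, so the right side lies in $V$. Since $(1-\lambda_1)(1-\lambda_2)\in F^*$, we get $x_1-x_2\in V$. Thus $Z$ is a single coset of $V$, and $V\neq\{0\}$ because $|Z|\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inc}}

Put
\[
k=N/s\ge1,\qquad h=\lceil3k^2\rceil\le4k^2,\qquad D=hs\le4kN,\qquad R=256k^3 .
\]
Let $Q$ be the least power of $p$ exceeding $R$, and let $m=(D-1)/Q$. Then
\begin{equation}\label{eq:m}
m\le\frac{4kN}{256k^3}=\frac{s^2}{64N}\le\frac s{64}.
\end{equation}

\subsection*{Step 1: interpolation}

We find a nonzero $f\in\Kb[x,y,z]$ with $d_f\le D-1$ and $b_f\le h-1$ such that
\begin{equation}\label{eq:interp}
t^h\ \text{ divides }\ f(x_0+t,\,y_0+zt,\,z)\ \text{ in }\Kb[t,z]\qquad\text{for all }(x_0,y_0)\in A^2 .
\end{equation}
The coefficient of $t^j$ here is a polynomial in $z$ of degree less than $h+j$. So \eqref{eq:interp} consists of at most $N^2\sum_{j=0}^{h-1}(h+j)<\frac32h^2N^2$ homogeneous linear conditions. The number of unknown coefficients is $\frac12hD(D+1)>\frac12h^3s^2\ge\frac32h^2N^2$. Hence $f$ exists.

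If $\ell$ is $s$-rich, then $f|_\ell$ has degree less than $hs$ and vanishes to order at least $h$ at each point of $X_\ell$. So $f$ contains $\ell$. Assign each $s$-rich line to one irreducible factor $g$ of $f$ that contains it. Summing over the distinct irreducible factors, we have
\[
\sum_gd_g\le D-1,\qquad\sum_gb_g\le h-1 .
\]
We now discard three collections of $s$-rich lines, in Steps 2, 3 and 5.

\subsection*{Step 2: reduction to inseparable factors}

For each irreducible factor $g$, expand
\[
g(x+t,y+zt,z)=\sum_{e\ge0}g_e(x,y,z)\,t^e .
\]
Every line contained in $g$ is contained in every $g_e$. If $g_e\neq0$, then $g_e$ has degree at most $d_g-e$ in $x,y$ and degree at most $b_g+e$ in $z$.

\emph{Case 1: $g_e\ne0$ for some $1\le e\le R$.} Then $g\nmid g_e$, by comparing degrees in $x,y$. By Lemma~\ref{lem:bezout}, $g$ contains at most $d_g(2h+R)$ lines. Discard all the lines assigned to $g$.

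\emph{Case 2: $g_e=0$ for all $1\le e\le R$.} Put
\[
G(x,w,z)=g(x,w+zx,z)=\sum_{j=0}^{d_g}G_j(w,z)\,x^j .
\]
The coefficient of $t^e$ in $G(x+t,w,z)$ is $g_e(x,w+zx,z)$. Therefore $\binom jeG_j=0$ for all $j$ and all $1\le e\le R$. Suppose that $j\geq1$ and $G_j\ne0$, and let $p^v$ be the largest power of $p$ dividing $j$. Since $\binom j{p^v}\not\equiv0\pmod p$, we have $p^v>R$, and so $Q\mid j$. Hence
\[
g(x,y,z)=H(x^Q,\,y-zx,\,z)
\]
for some $H\in\Kb[T,w,z]$ with $\deg_TH\le m$. Differentiating in $z$ gives
\begin{equation}\label{eq:dz}
\partial_zg=(\partial_zH)(x^Q,y-zx,z)-x\,(\partial_wH)(x^Q,y-zx,z).
\end{equation}

We claim that $\partial_zg\ne0$. Otherwise, substitute $y=w+zx$ in \eqref{eq:dz} and compare exponents of $x$ modulo $Q$. This gives $\partial_zH=\partial_wH=0$, so $G\in\Kb[x^p,w^p,z^p]$. As $\Kb$ is perfect, $G$ is then a $p$th power. So is $g=G(x,y-zx,z)$, contradicting irreducibility.

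Thus $g\nmid\partial_zg$, by comparing degrees in $z$. Discard the lines assigned to $g$ that are contained in $\partial_zg$. By Lemma~\ref{lem:bezout} there are at most $2hd_g$ of them.

The total number of lines discarded in this step is at most
\[
D(2h+R)\le4kN(8k^2+256k^3)\le1056k^4N .
\]

\subsection*{Step 3: an equation for the points of a line}

Call $(x_0,y_0)\in A^2$ a \emph{base point} of $g$ if $g(x_0,y_0,z)$ is the zero polynomial in $z$. The slope of any line through $(x_0,y_0)$ contained in $g$ is a root of $g(x_0,y_0,z)$. So a point that is not a base point of $g$ lies on at most $b_g$ lines assigned to $g$.

It follows that there are at most $hN^2$ pairs $(P,\ell)$ in which $\ell$ is $s$-rich, $P\in A^2$ lies on $\ell$, and $P$ is not a base point of the factor to which $\ell$ is assigned. Discard the lines that occur in at least $s/2$ such pairs. There are at most $2hN^2/s\le8k^3N$ of these.

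Let $\ell(x)=\lambda x+c$ be a remaining line, assigned to $g$. Then $g$ is in Case 2, and by \eqref{eq:dz}
\[
(\partial_zg)|_\ell=U_0(x^Q)-xW_0(x^Q),
\]
where $U_0(T)=(\partial_zH)(T,c,\lambda)$ and $W_0(T)=(\partial_wH)(T,c,\lambda)$. These two polynomials have degree at most $m$. They are not both zero, because $\partial_zg$ does not contain $\ell$.

For at least $s/2$ elements $x_0\in X_\ell$, the point $(x_0,\ell(x_0))$ is a base point of $g$. For each of them $(\partial_zg)(x_0,\ell(x_0),z)$ is identically zero, so $x_0$ is a root of $(\partial_zg)|_\ell$. Write $U_0=\Delta U$ and $W_0=\Delta W$ with $U,W$ coprime. Since $x\mapsto x^Q$ is injective, $\Delta(x^Q)$ has at most $m$ distinct roots. By \eqref{eq:m}, at least $s/2-m\ge s/4$ elements of $X_\ell$ therefore lie in the set
\[
Z(U,W)=\{x\in\K:U(x^Q)=xW(x^Q)\}.
\]
We denote this set by $S_\ell$.

\subsection*{Step 4: there are few sets $S_\ell$}

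Let $\cZ$ be the family of all sets $Z(U,W)$, where $U,W\in\Kb[T]$ are coprime and have degree at most $m$. It has three properties.

\emph{(1) Every member has at most $D$ elements.} The polynomial $U(x^Q)-xW(x^Q)$ has degree at most $Qm+1=D$. It is nonzero, because its two terms involve different exponents modulo $Q$.

\emph{(2) Two distinct members have at most $2m$ common elements.} If $x\in Z(U,W)\cap Z(U_1,W_1)$, then $x^Q$ is a root of $UW_1-U_1W$. If this polynomial is nonzero, there are at most $2m$ such $x$. If it is zero, then by coprimality $(U_1,W_1)$ is a scalar multiple of $(U,W)$, and the two sets are equal.

\emph{(3) Every line maps members to members.} Let $y=\lambda x+c$ and $\phi(T)=(T-c^Q)/\lambda^Q$, so that $\phi(y^Q)=x^Q$. The polynomials $U_1=(\lambda U+cW)\circ\phi$ and $W_1=W\circ\phi$ are coprime and have degree at most $m$. They satisfy
\[
U_1(y^Q)-yW_1(y^Q)=\lambda\bigl(U(x^Q)-xW(x^Q)\bigr),
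\]
so the image of $Z(U,W)$ is $Z(U_1,W_1)$.

Let $\cZ_A=\{Z\in\cZ:|A\cap Z|\ge s/4\}$. By \eqref{eq:m} we have $2m\le(s/4)^2/(2N)$. So (2) and Lemma~\ref{lem:disjoint} give
\begin{equation}\label{eq:ZA}
\sum_{Z\in\cZ_A}|A\cap Z|\le2N,\qquad|\cZ_A|\le8k .
\end{equation}
Every remaining line satisfies $|X_\ell\cap S_\ell|\ge s/4$. By (3) and the definition of $X_\ell$, both $S_\ell$ and $\ell(S_\ell)$ belong to $\cZ_A$.

\subsection*{Step 5: flats}

Discard the remaining lines for which $S_\ell$ is not a flat. Members of $\cZ_A$ have at least $s/4\ge2$ elements. So by Lemma~\ref{lem:group} and (1), each pair $(S_\ell,\ell(S_\ell))$ accounts for at most $D$ such lines. There are thus at most $(8k)^2D\le256k^3N$ of them.

Let $\cS$ be the family of flats in $\cZ_A$. Property (i) follows from \eqref{eq:ZA}, (1) and $D\le4N^2/s$. Lines map flats to flats, so every line that was not discarded has the property in (ii). The number of discarded lines is at most $(1056+8+256)k^4N=1320N^5/s^4$. \qed

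\section{Two lemmas on planes}

In this section $q=r^3$ and $F=\F_r$. We identify a two-dimensional $F$-subspace $V\subseteq\F_q$ with $F^2$. Fix a nontrivial additive character $\psi$ of $F$. For $B\subseteq V$ and $\xi\in F^2$ put $\widehat B(\xi)=\sum_{x\in B}\psi(-\xi\cdot x)$, so that $\sum_\xi|\widehat B(\xi)|^2=r^2|B|$.

\begin{lemma}\label{lem:var}
Let $S,S'$ be planes, $B\subseteq S$ and $B'\subseteq S'$. Then
\[
\sum_{\ell:\,\ell(S)=S'}\Bigl(|\ell(B)\cap B'|-\frac{|B||B'|}{r^2}\Bigr)^2\le r^2|B||B'| .
\]
\end{lemma}

\begin{proof}
We may assume that some line maps $S$ onto $S'$. After pulling $B'$ back by this line and translating, we may assume that $S=S'=V$ is a subspace. The field $F(V)$ contains $F$ and is not $\F_q$, so it equals $F$. By \eqref{eq:stab}, the sum runs over the maps $\lambda x+c$ with $\lambda\in F^*$ and $c\in V$. By Parseval's identity in $c$, it equals
\[
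r^{-2}\sum_{\xi\ne0}|\widehat{B'}(\xi)|^2\sum_{\lambda\in F^*}|\widehat B(\lambda\xi)|^2\le r^{-2}\cdot r^2|B'|\cdot r^2|B| .\qedhere
\]
\end{proof}

The next lemma is \cite[Theorem E]{MP} with a different constant. We include the proof, which adapts \cite{HIS}, for completeness.

\begin{lemma}\label{lem:plane}
If $B$ is contained in a plane $u+V$ and $|B|>2q^{7/12}$, then $(B-B)(B-B)=VV$. Moreover $|VV|=(r^3+2r^2-r)/2>q/2$.
\end{lemma}

\begin{proof}
We may assume that $B\subseteq V$. Let $\rho(v)=r^{-2}\sum_\xi|\widehat B(\xi)|^2\psi(\xi\cdot v)$ be the number of representations of $v$ as a difference of two elements of $B$. For $v_1,v_2\in V$,
\[
\sum_{t\in F^*}\rho(tv_1)\rho(t^{-1}v_2)=r^{-4}\sum_{\xi,\zeta}|\widehat B(\xi)|^2|\widehat B(\zeta)|^2\,\mathrm{Kl}(\xi\cdot v_1,\zeta\cdot v_2),
\]
where $\mathrm{Kl}(\alpha,\beta)=\sum_{t\in F^*}\psi(\alpha t+\beta t^{-1})$ is real. We have $\mathrm{Kl}(0,0)=r-1$. For all other $(\alpha,\beta)$, Weil's bound \cite[Theorem 5.45]{LN} gives $|\mathrm{Kl}(\alpha,\beta)|\le2\sqrt r$. Separating the term $\xi=\zeta=0$, we see that the sum is at least
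\[
(r-1)r^{-4}|B|^4-2\sqrt r\,|B|^2 .
\]
This is positive, because $r-1\ge r/2$ and $|B|^2>4r^{7/2}$. So $v_1v_2=(tv_1)(t^{-1}v_2)\in(B-B)(B-B)$ for some $t$. The reverse inclusion is trivial.

After a dilation, $V=F+F\omega$, where $\omega$ has degree $3$ over $F$. Evaluation at $(\omega,1)$ identifies $VV\setminus\{0\}$ with the set of nonzero binary quadratic forms over $F$ that are products of two linear forms. There are $r+1$ nonzero linear forms up to scalars. Hence $|VV|=1+(r-1)\binom{r+2}2=(r^3+2r^2-r)/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pinned}}

We may assume that $q$ is large, since otherwise $\delta\gg1$. Put
\[
\mu=N^2/q,\qquad M=N^6/q,\qquad s_0=\lceil8N^{3/2}q^{-1/2}\rceil .
\]
Since $q^{3/5}\le N\le q$, we have $s_0\ge8q^{2/5}$ and $s_0\ge8\mu$. We also have
\begin{equation}\label{eq:err}
q^{1/2}N^{7/2}\le q^{1/5}N^4=\frac{q^{6/5}}{N^2}M\le\delta M .
\end{equation}

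\subsection*{Reduction to collinear triples}

A subfield of index $2$ can produce too many collinear triples, so we first remove a few pairs. If $q$ is a square, let $\cH$ be the family of translates of one-dimensional $\F_{q^{1/2}}$-subspaces that contain at least $s_0/4$ elements of $A$. Otherwise let $\cH$ be empty. Distinct members of $\cH$ share at most one point, and $(s_0/4)^2/(2N)\ge2\mu\ge1$. So Lemma~\ref{lem:disjoint} gives $\sum_{S\in\cH}|A\cap S|\le2N$.

Call a pair $(a,x)\in A^2$ \emph{close} if $a=x$ or if some member of $\cH$ contains both $a$ and $x$. There are at most $N+2Nq^{1/2}$ close pairs. Hence the set
\[
\Omega=\{(a,b,x,y)\in A^4:(a,x)\text{ is not close},\ y\ne b\}
\]
satisfies $|\Omega|\ge N^4-4q^{1/2}N^3\ge(1-4q^{-1/10})N^4$.

Let $E$ be the number of ordered pairs of elements of $\Omega$ with the same image under the map $(a,b,x,y)\mapsto(a,b,(x-a)(y-b))$. By Cauchy--Schwarz,
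\[
\sum_{a,b\in A}|(A-a)(A-b)|\ge|\Omega|^2/E .
\]
A pair counted by $E$ satisfies $(x_1-a)(y_1-b)=(x_2-a)(y_2-b)\ne0$. The points $(a,b)$, $(x_1,y_2)$ and $(x_2,y_1)$ then lie on a line $\ell$, and the pair is determined by $(\ell,a,x_1,x_2)$. Thus $E\le\sum_\ell\tau(\ell)$, where
\[
\tau(\ell)=|\{(a,x_1,x_2)\in X_\ell^3:(a,x_1)\text{ is not close}\}|\le i(\ell)^3 .
\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sum_\ell\tau(\ell)\le M+O(\delta M).
\end{equation}

\subsection*{Lines with fewer than $s_0$ points}

There are $q(q-1)$ lines. Double counting gives $\sum_\ell i(\ell)=(q-1)N^2$ and $\sum_\ell i(\ell)(i(\ell)-1)=N^2(N-1)^2$. These yield the standard identities
\[
\sum_\ell(i(\ell)-\mu)=0,\qquad\sum_\ell(i(\ell)-\mu)^2=\frac{N^2(q-N)^2}q\le qN^2 .
\]
We have $i^3=\mu^3+3\mu^2(i-\mu)+(i+2\mu)(i-\mu)^2$. So the quantity $\mu^3+3\mu^2(i-\mu)+2s_0(i-\mu)^2$ is at least $i^3$ when $0\le i<s_0$. It is positive when $i\ge s_0$. Summing it over all lines and using \eqref{eq:err}, we get
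\begin{equation}\label{eq:light}
\sum_{i(\ell)<s_0}i(\ell)^3\le M+2s_0qN^2=M+O(\delta M).
\end{equation}

\subsection*{Lines with at least $s_0$ points}

From now on $s$ ranges over the numbers $2^js_0\le N$ with $j\ge0$. For each $s$, let $\cS_s$ be the family given by Theorem~\ref{thm:inc}, and consider the lines with $s\le i(\ell)<2s$. Those that are exceptional in Theorem~\ref{thm:inc}(ii) contribute $O(N^5/s)$ to \eqref{eq:goal}. By \eqref{eq:err}, the sum of this over $s$ is $O(N^5/s_0)=O(\delta M)$.

For each of the other lines fix a flat $S_\ell\in\cS_s$ as in Theorem~\ref{thm:inc}(ii). For a subfield $F\subseteq\F_q$, let $\cL_{s,F}$ be the set of these lines with $s\le i(\ell)<2s$ and $F(S_\ell)=F$. If $\ell\in\cL_{s,F}$, then $|S_\ell|$ is a positive power of $|F|$, and
\begin{equation}\label{eq:size}
2q^{2/5}\le s/4\le|S_\ell|\le4N^2/s\le q/2 .
\end{equation}
In particular, only proper subfields occur.

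Fix $S,S'\in\cS_s$ with $F(S)=F$. By Lemma~\ref{lem:flat}, each point of $(A\cap S)\times(A\cap S')$ lies on at most $|F|$ lines mapping $S$ onto $S'$. Each $\ell\in\cL_{s,F}$ with $(S_\ell,\ell(S_\ell))=(S,S')$ passes through at least $s/4$ of these points. Summing over $S,S'$ and using Theorem~\ref{thm:inc}(i), we get $|\cL_{s,F}|\,s/4\le4N^2|F|$. Consequently, for every $\sigma>0$,
\begin{equation}\label{eq:first}
\sum_{s\le\sigma}\ \sum_{\ell\in\cL_{s,F}}i(\ell)^3\ll N^2\sigma^2|F| .
\end{equation}
We now bound the contribution of each subfield according to its index $n=[\F_q:F]$.

\medskip\noindent\emph{Index $n\ge5$.}
The orders of these subfields are distinct powers of $p$ not exceeding $q^{1/5}$, so they sum to at most $2q^{1/5}$. By \eqref{eq:first} with $\sigma=N$, and by \eqref{eq:err}, their total contribution is $O(q^{1/5}N^4)=O(\delta M)$.

\medskip\noindent\emph{Index $4$.}
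Either $|S_\ell|\le q^{1/2}$ or $|S_\ell|=q^{3/4}$. By \eqref{eq:size}, $\cL_{s,F}$ is empty unless $s\le4\max\{q^{1/2},N^2q^{-3/4}\}$. By \eqref{eq:first}, the contribution is
\[
\ll N^2q^{5/4}+N^6q^{-5/4}=\Bigl(\frac{q^{9/4}}{N^4}+q^{-1/4}\Bigr)M\le2q^{-3/20}M\ll\delta M .
\]

\medskip\noindent\emph{Index $3$.}
By \eqref{eq:size}, $S_\ell$ and $\ell(S_\ell)$ are planes, and $s\le4N^2q^{-2/3}$. Put $\sigma=8\theta^2N^2q^{-2/3}$. By \eqref{eq:first}, the values $s\le\sigma$ contribute $O(\theta^4M)$.

Suppose that $s>\sigma$. For planes $S,S'\in\cS_s$ put $B=A\cap S$ and $B'=A\cap S'$. Then $|B||B'|q^{-2/3}\le\sigma/8<s/8$. Each $\ell\in\cL_{s,F}$ with $(S_\ell,\ell(S_\ell))=(S,S')$ has $|\ell(B)\cap B'|\ge s/4$. It therefore contributes at least $s^2/64$ to the sum in Lemma~\ref{lem:var}. Summing over $S,S'$, we get $|\cL_{s,F}|\,s^2/64\le4q^{2/3}N^2$. So the values $s>\sigma$ contribute
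\[
\ll\sum_{s\le4N^2q^{-2/3}}q^{2/3}N^2s\ll N^4\ll\delta M .
\]

\medskip\noindent\emph{Index $2$.}
By \eqref{eq:size} we have $|S_\ell|=q^{1/2}$. Also $|A\cap S_\ell|\ge s_0/4$, so $S_\ell\in\cH$. In a triple counted by $\tau(\ell)$, at least one of $a,x_1$ must therefore lie outside $S_\ell$. Hence
\[
\tau(\ell)\le2\,i(\ell)^2\,|X_\ell\setminus S_\ell|\le8s^2|X_\ell\setminus S_\ell| .
\]
Fix $S,S'\in\cS_s$. By Lemma~\ref{lem:flat}, each point of $(A\setminus S)\times A$ lies on at most one line mapping $S$ onto $S'$. It follows that
\[
\sum_{\ell\in\cL_{s,F}}\tau(\ell)\le8s^2|\cS_s|^2N^2\ll N^4 .
\]
There are $O(\log q)$ values of $s$, and $N^4\log q\ll\delta M$ by \eqref{eq:err}.

\medskip
Together with \eqref{eq:light}, these estimates prove \eqref{eq:goal}, and hence the theorem. \qed

\section{Proof of Theorem~\ref{thm:main}}

\noindent\emph{Part (a).}
Let $C\ge1$ and $|A|\ge Cq^{3/5}$. Since $|A|\le q$, we have $q\ge C^{5/2}$. If $q$ is a cube and some plane contains more than $2q^{7/12}$ elements of $A$, then Lemma~\ref{lem:plane} gives the result.

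Otherwise $\theta\le2q^{7/12-3/5}=2q^{-1/60}$ in Theorem~\ref{thm:pinned}, and so
\[
\delta\le C^{-2}+16q^{-1/15}+q^{-1/10}\le18\,C^{-1/6}.
\]
If $C$ is a sufficiently large absolute constant, Theorem~\ref{thm:pinned} gives $a,b\in A$ with $|(A-a)(A-b)|>q/2$. This set is contained in $(A-A)(A-A)$.

\medskip\noindent\emph{Part (b).}
Let $F=\F_r$ and $\F_q=F(\omega)$, so that $\omega$ has degree $5$ over $F$. Take
\[
A=F+F\omega+F\omega^2 .
\]
Then $|A|=q^{3/5}$ and $A-A=A$. Evaluation at $(\omega,1)$ is a bijection from the binary quartic forms over $F$ to $\F_q$. Under this bijection $AA$ corresponds to the products of two quadratic forms. A nonzero quartic form is such a product exactly when all its irreducible factors have degree at most $2$.

Up to scalars there are $r+1$ nonzero linear forms and $I=(r^2-r)/2$ irreducible quadratic forms. By unique factorisation,
\[
|AA|=1+(r-1)\left[\binom{r+4}4+\binom{r+2}2I+\binom{I+1}2\right]=\frac{5r^5+3r^4+11r^3-3r^2-4r}{12}.
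\]
For $r\ge7$ we have $3r^4+11r^3<r^5$, so this is less than $q/2$. \qed

\medskip
The example covers about $5/12$ of the field. It does not rule out a smaller exponent for the weaker conclusion $|(A-A)(A-A)|\gg q$, and we do not determine the optimal exponent for that question.

\section{A sum-product consequence}\label{sec:sp}

Under the hypothesis of the following corollary, Li and Roche-Newton \cite{LRN} obtained the exponent $12/11$, up to a logarithmic factor.

\begin{corollary}
Let $B\subseteq\F_q^*$ satisfy $|B\cap cF|\le|F|^{1/2}$ for every $c\in\F_q$ and every subfield $F$, including $\F_q$ itself. Then $\max\{|B+B|,|BB|\}\gg|B|^{7/6}$.
\end{corollary}

\begin{proof}
We use Elekes's configuration \cite{Ele}. We may assume that $s=|B|\ge8$. Write the maximum as $Ks$, and let $A=(B+B)\cup BB$, so that $s\le|A|\le2Ks$. The $s^2$ lines $x\mapsto b(x-b')$ with $b,b'\in B$ are $s$-rich.

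If at least half of them are exceptional in Theorem~\ref{thm:inc}, then $s^2\ll K^5s$, so $K\gg s^{1/5}$. Otherwise $\gg s^2/K^2$ of them map one flat $S\in\cS$ onto one flat $S'\in\cS$. By Lemma~\ref{lem:flat}, some coset of $F(S)^*$ then contains $\gg s/K^2$ elements of $B$. Since $|F(S)|\le|S|\ll K^2s$, the hypothesis gives $s/K^2\ll Ks^{1/2}$. Hence $K\gg s^{1/6}$.
\end{proof}

\end{document}
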